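\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Superlinear Borsuk numbers for two-distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every large $n$ we construct a two-distance set on the unit sphere $S^{n-1}\subset\R^n$ whose partitions into sets of smaller diameter need at least $n^{11/8}/(\log n)^{C}$ parts, where $C$ is an absolute constant. So for two-distance sets Borsuk's conjecture fails by a power of the dimension. The earlier counterexamples, beginning with those of Bondarenko, gave linear lower bounds.
\end{abstract}

\section{Introduction}
Let $b(n)$ be the least integer such that every bounded subset of $\R^n$ of positive diameter is a union of $b(n)$ sets of smaller diameter. Borsuk~\cite{Bor} asked whether $b(n)=n+1$. Kahn and Kalai~\cite{KK} answered in the negative by proving that $b(n)>1.2^{\sqrt n}$ when $n$ is large. Define $b_2(n)$ in the same way, allowing only sets with two nonzero distances. Such a set has at most $\binom{n+2}{2}$ points~\cite{BBS,Bl}, so $b_2(n)$ grows at most quadratically.

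Larman's question whether $b_2(n)\le n+1$ was settled by Bondarenko~\cite{Bon}. From the strongly regular graphs $G_2(4)$ and $Fi_{23}$ he obtained
$$
b_2(65)\ge 84,\qquad b_2(782)\ge1377,\qquad b_2(783n+k)\ge 1377n+k+1.
$$
Jenrich and Brouwer~\cite{JB} then showed that $b_2(64)\ge71$, and Jenrich~\cite{J} found further examples in dimension $240$ and in several dimensions below $782$; see also~\cite{Mu}. Without the restriction to two distances, a finite counterexample in dimension $63$ (Grinsztajn~\cite{Gr}; see also~\cite{Ji}) and an infinite one in dimension $9$ (OpenAI~\cite{O}) appeared in 2026. To our knowledge, all lower bounds for $b_2(n)$ obtained so far in large dimensions are smaller than $2n$, and it was not known whether $b_2(n)/n$ is bounded. We prove

\begin{theorem}\label{main}
There is a constant $C$ with the following property. For every sufficiently large $n$ there are $\alpha\in(0,1)$ and a two-distance set $\{x_1,\ldots,x_N\}\subset S^{n-1}$ such that
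$$
N\ge \frac{n^{11/8}}{C\log^4 n},\qquad \langle x_i,x_j\rangle=\pm\alpha\quad(i\ne j),
$$
and every subset of smaller diameter has at most $(\log n)^C$ points.
\end{theorem}

Dividing the number of points by the largest size of a part gives

\begin{corollary}
There is a constant $C$ such that, for all sufficiently large $n$,
$$
b_2(n)\ge \frac{n^{11/8}}{(\log n)^{C}}.
$$
\end{corollary}

Whether $b_2(n)=n^{2-o(1)}$ remains open. Our constants are very large, and we do not lower the smallest dimension of a counterexample.

The construction builds on two known sources of equiangular lines. The first is the family of real mutually unbiased bases attached to a Kerdock set~\cite{Ka,CCKS}. De Caen~\cite{dC} turned these bases into equiangular lines by adding one coordinate for each basis. The second is the combination of a Steiner system with a Hadamard matrix, due to Goethals and Seidel~\cite{GS}; see also~\cite{FMT}. In their original form both have large subsets of smaller diameter. The main new step is Lemma~\ref{dim}. It implies that, for Kerdock forms over a large field, the graph of nonorthogonal pairs has no complete bipartite subgraph with many bases on both sides. Random signs then destroy all large subsets of smaller diameter.

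Section~\ref{sec:1} treats the Kerdock vectors and their graphs. In Section~\ref{sec:2} we assemble these vectors into two-distance sets and prove Theorem~\ref{main}.

\section{Kerdock vectors and their graphs}\label{sec:1}
In this section $m$ is an odd prime, $q$ is a power of $2$, $F=\F_q$, $E=\F_{q^m}$, and
$$
\kappa=\lfloor\log_2(m+1)\rfloor.
$$
For $t\in E$ write $t_i=t^{q^i}$, $0\le i<m$. Put
$$
T(t)=\sum_i t_i\in F,\qquad S(t)=\sum_{i<j}t_it_j\in F,
$$
so that
\begin{equation}\label{polar}
S(t+t')=S(t)+S(t')+T(t)T(t')+T(tt').
\end{equation}
Let $\psi(z)=(-1)^{\operatorname{Tr}_{F/\F_2}z}$ for $z\in F$. For $(c,a)\in E^2$ define $g_{c,a}\in\R^E$ by
$$
g_{c,a}(t)=q^{-(m+1)/4}\,\psi\bigl(S(ct)+T(at)\bigr).
$$
For fixed $c$ these vectors form an orthogonal basis, and each has squared norm $q^{(m-1)/2}$.

Given $(c,a)$ and $(c',a')$ with $c\ne c'$, set
$$
x_i=c_i+c_i',\qquad y_i=c_i/x_i,\qquad Y=\sum_iy_i,\qquad s_i=y_i+Y+1,
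$$
and
$$
\Phi_0=\sum_{i<j}y_iy_j(1+y_i+y_j)+\binom m2(Y+1)^2,\qquad
\Phi=\Phi_0+\Bigl(\sum_i\frac{(a_i+a_i')s_i}{x_i}\Bigr)^2.
$$
The next lemma is a form of the classical fact that the quadratic forms $S(ct)+zT(ct)$ on $E\times F$ are a Kerdock set~\cite{Ka,CCKS}. We give the proof because we need the formula for $\Phi$.

\begin{lemma}\label{gauss}
Let $c\neq c'$. Then $\langle g_{c,a},g_{c',a'}\rangle$ equals $\pm1$ if $\Phi=0$, and equals $0$ otherwise. There is exactly one $z\in F$ for which $g_{c,a+zc}$ and $g_{c',a'+zc'}$ are not orthogonal.
\end{lemma}

\begin{proof}
Write $x=c+c'$, $y=c/x$ and $s=y+Y+1$. Then $Y=T(y)$, and
$$
T(s)=1,\qquad T(ys)=Y.
$$
By~\eqref{polar}, the radical of the polar form of $Q(t)=S(ct)+S(c't)$ consists of those $t$ for which $x^2t=cT(ct)+c'T(c't)$. With $v=xt$ this equation reads
$$
v=T(v)y+T(yv)+T(v).
$$
It holds for $v=s$. Conversely, any solution has the form $v=T(v)y+\beta$ with $\beta\in F$, and taking traces gives $\beta=T(v)(Y+1)$. Hence the radical is the line $F\cdot s/x$. Using~\eqref{polar} twice, we find
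\begin{align*}
Q(s/x)&=S(ys)+S(ys+s)=S(s)+Y+T(ys^2)\\
&=S(y)+\binom m2(Y+1)^2+T(y^3)+Y^3=\Phi_0.
\end{align*}
Put $\ell=T((a+a')s/x)$. When the character sum is squared only the radical contributes, and $\psi(\xi)=\psi(\xi^2)$ on $F$. Thus
$$
\Bigl(\sum_{t\in E}\psi\bigl(Q(t)+T((a+a')t)\bigr)\Bigr)^2
=q^m\sum_{\xi\in F}\psi(\xi^2\Phi_0+\xi\ell)
=q^m\sum_{\xi\in F}\psi(\xi^2\Phi).
$$
This is $q^{m+1}$ if $\Phi=0$ and $0$ otherwise. Finally, replacing $a,a'$ by $a+zc,a'+zc'$ replaces $\ell$ by $\ell+z$, and the equation $(\ell+z)^2=\Phi_0$ has exactly one solution in $F$.
\end{proof}

From now on we also regard $c_i,a_i,c_i',a_i'$ as $4m$ independent variables. Then
\begin{equation}\label{f}
f=\Phi\prod_ix_i^4=\Phi_0\prod_ix_i^4+\sum_i(a_i^2+a_i'^2)\,p_i^2
\end{equation}
is a polynomial of degree $4m$ over $\F_2$. Here $p_i=(s_i/x_i)\prod_jx_j^2$ and $\Phi_0\prod_ix_i^4$ are polynomials in $c,c'$ alone.

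Let $\K$ be the algebraic closure of $F$. Read indices modulo $m$, and define $\sigma\colon\K^m\to\K^m$ by $\sigma(c)_i=c_{i-1}^q$. The map $t\mapsto(t_i)$ identifies $E$ with the set of fixed points of $\sigma$. We let $\sigma$ act on both halves of $\K^{2m}$, and we write $\pr(c,a)=c$. Since $\sigma$ is a field automorphism followed by a permutation of coordinates, it permutes the Zariski closed sets and preserves irreducibility, dimension and degree.

\begin{lemma}\label{dim}
Let $W,W'\subset\K^{2m}$ be irreducible, closed and $\sigma$-invariant, and suppose that $f$ vanishes on $W\times W'$. Let $Z,Z'$ be the closures of $\pr W$ and $\pr W'$. If both $Z$ and $Z'$ have dimension at least $2$, then both have dimension at most $\kappa$.
\end{lemma}

\begin{proof}
Let $L=\K(c_0,\dots,c_{m-1})$ and $L'=\K(c'_0,\dots,c'_{m-1})$ be the function fields of $Z$ and $Z'$. All derivations and tensor products below are over $\K$.

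{\em Step 1: pairs of coordinates.}
Let $\tau$ be the automorphism of the polynomial ring which raises coefficients to the power $q$ and sends $c_i$ to $c_{i+1}$. Then $(\tau p)(\sigma c)=p(c)^q$ for every polynomial $p$. As $\sigma Z=Z$, the map $\tau$ induces an automorphism of $L$ which preserves $\K$ and permutes the $c_i$ cyclically. In particular no $c_i$ is constant.

Consider two equivalence relations on the indices. In the first, $i$ and $j$ are related if $c_i$ is algebraic over $\K(c_j)$. In the second, they are related if $\partial c_i/c_i=\partial c_j/c_j$ for all derivations $\partial$ of $L$. Both are invariant under the cyclic shift. Since $m$ is prime, each of them either is equality or has a single class. A single class would give $\dim Z\le1$: for the first relation this is clear, and for the second it holds because every derivation would be determined by $\partial c_0$. Therefore, for $i\ne j$, the elements $c_i,c_j$ are algebraically independent, and
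$$
\Delta_{ij}:=c_j\partial c_i+c_i\partial c_j\ne0\quad\text{for some derivation }\partial.
$$
The same holds for $L'$ and $\Delta'_{ij}=c'_j\partial' c'_i+c'_i\partial' c'_j$.

{\em Step 2: elimination of $a$ and $a'$.}
We have $f=0$ in $\K(W)\otimes\K(W')$. Choose an $L$-linear map $\K(W)\to L$ and an $L'$-linear map $\K(W')\to L'$, both fixing $1$. Applying their tensor product to~\eqref{f}, we obtain in the domain $L\otimes L'$ an identity
$$
\Phi_0\prod_ix_i^4=\sum_i(\beta_i+\beta_i')\,p_i^2,\qquad \beta_i\in L,\quad\beta'_i\in L'.
$$
Here $x_i\neq0$, since $c_i$ is not constant. Let $\partial,\partial'$ be any derivations of $L,L'$, each acting on its own factor, and extend them to the fraction field. They commute and annihilate squares. So $\partial\partial'$ annihilates the right side, and hence $\partial\partial'\Phi_0=0$. Now
$$
\partial y_i=\frac{c_i'\,\partial c_i}{x_i^2},\quad
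\partial' y_i=\frac{c_i\,\partial' c_i'}{x_i^2},\quad
\partial\partial' y_i=\frac{\partial c_i\,\partial' c_i'}{x_i^2},\quad
y_i+y_i^2=\frac{c_ic_i'}{x_i^2}.
$$
Consequently $\partial\partial'$ takes $y_iy_j(1+y_i+y_j)$ to
$$
(y_j+y_j^2)\,\partial\partial'y_i+(y_i+y_i^2)\,\partial\partial'y_j+\partial y_i\,\partial'y_j+\partial y_j\,\partial'y_i
=\frac{\Delta_{ij}\Delta'_{ij}}{x_i^2x_j^2}.
$$
The remaining term of $\Phi_0$ is a square. Thus, for all $\partial$ and $\partial'$,
\begin{equation}\label{hess}
\sum_{i<j}\Delta_{ij}\Delta'_{ij}\prod_{l\ne i,j}x_l^2=0\qquad\text{in }L\otimes L'.
\end{equation}

{\em Step 3: every pair of coordinates determines a third.}
Fix $i\ne j$, and choose $\partial,\partial'$ with $\Delta_{ij}\ne0$ and $\Delta_{ij}'\ne0$. Extend $c_i,c_j$ and $c_i',c_j'$ to transcendence bases of $L$ and $L'$. Send $c_i,c_i'$ to one indeterminate $\xi_1$, send $c_j,c_j'$ to another indeterminate $\xi_2$, and send the remaining elements of the two bases to distinct new indeterminates. These maps extend to $\K$-embeddings $\iota,\iota'$ of $L,L'$ into one algebraically closed field.

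The resulting homomorphism from $L\otimes L'$ kills $x_i$ and $x_j$. Hence it kills every term of~\eqref{hess} not indexed by $\{i,j\}$, and so it kills that term as well. Since $\iota$ and $\iota'$ are injective, it follows that $\iota c_l=\iota'c'_l$ for some $l\ne i,j$. By the choice of the indeterminates, any element of $\iota L\cap\iota'L'$ is algebraic over $\K(\xi_1,\xi_2)$. So $c_l$ is algebraic over $\K(c_i,c_j)$.

{\em Step 4: counting.}
Consider the matroid of algebraic dependence on $c_0,\dots,c_{m-1}$, whose rank is $\dim Z$. It is simple by Step~1, and each of its lines has at least three points by Step~3. We finish with the standard count for such matroids. If $A$ is a flat and $c_j\notin A$, then the lines joining $c_j$ to the points of $A$ are distinct and meet only in $c_j$. So the flat spanned by $A$ and $c_j$ has at least $2|A|+1$ points. By induction $m\ge2^{\dim Z}-1$, that is, $\dim Z\le\kappa$. The same argument applies to $Z'$.
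\end{proof}

To pass to finite sets we need some standard estimates; see~\cite{He,HS} and~\cite[Section~2]{CM}. The degree of a closed set means the sum of the degrees of its irreducible components.

\medskip\noindent
{\bf Theorem A}
{\it Let $V,V'\subset\K^n$ be closed.
\begin{itemize}
\item[(i)] $\deg(V\cap V')\le\deg V\deg V'$.
\item[(ii)] If $V$ is the zero set of a family of polynomials of degree at most $\delta$, where $\delta\ge1$, then $\deg V\le\delta^n$.
\item[(iii)] The closure of a linear image of $V$ has degree at most $\deg V$.
\item[(iv)] $|V\cap\F_q^n|\le q^{\dim V}\deg V$.
\end{itemize}}

\begin{lemma}\label{bic}
There is $C=C(m)$ such that, if $A,B\subset E^2$ and $f$ vanishes on $A\times B$, then
$$
\min(|\pr A|,|\pr B|)\le Cq\qquad\text{or}\qquad\max(|\pr A|,|\pr B|)\le Cq^{\kappa}.
$$
\end{lemma}

\begin{proof}
Let $V'\subset\K^{2m}$ be the zero set of the polynomials $f(u,\cdot)$, $u\in A$, and let $V$ be the zero set of the polynomials $f(\cdot,u')$, $u'\in V'$. Then $A\subset V$, $B\subset V'$, the polynomial $f$ vanishes on $V\times V'$, and both sets have degree at most $(4m)^{2m}$.

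Take the list of irreducible components of $V$. If a member $U$ is not $\sigma$-invariant, replace it by the components of $U\cap\sigma U$. These have smaller dimension and total degree at most $(\deg U)^2$, and they contain all fixed points of $\sigma$ in $U$. After at most $2m+1$ rounds, $A$ is covered by irreducible $\sigma$-invariant closed subsets of $V$ whose total degree is bounded in terms of $m$. Cover $B$ in the same way inside $V'$.

By Lemma~\ref{dim}, either all projections of the members of one cover have dimension at most $1$, or all projections of the members of both covers have dimension at most $\kappa$. An $F$-basis of $E$ is a $\K$-basis of $\K^m$, so a linear change of coordinates takes $E$ to $F^m$. Parts (iii) and (iv) of Theorem~A now give the claim.
\end{proof}

\section{Proof of the main result}\label{sec:2}
Throughout this section $w$ is a sufficiently large power of $4$, and all implied constants are absolute. Let $\rho=\binom{174}{58}$, the dimension of the space of polynomials of degree at most $4m$ in $2m$ variables for $m=29$. It exceeds the sum of the corresponding dimensions for $m=3$ and $m=7$. Put $\eta=1/(\rho+1)$.

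Let $V$ be a finite set divided into parts of equal size. A {\em layer} of weight $\nu$ and dimension $d$ is a family of vectors $g_v\in\R^d$, $v\in V$, of squared norm $\nu$, such that distinct vectors from one part are orthogonal and vectors from different parts have inner product $0$ or $\pm1$. Its {\em edges} are the nonorthogonal pairs of distinct vertices. The layer is {\em sparse} if, for every $s$, any $s$ vertices from distinct parts span at most $s^{2-\eta}\log w$ edges. A {\em sparse covering} of $V$ is a family of sparse layers such that any two vertices from different parts form an edge in exactly one layer.

\begin{lemma}\label{cover}
Sparse coverings with the following parameters exist.
\begin{itemize}
\item[(a)] For $q=w$ and for $q=2w$: there are $w^{25}$ parts of size $q^{29}$, and $q$ layers, each of weight $q^{14}$ and dimension $q^{29}$.
\item[(b)] There are $w^{48}$ parts of size $w^{104}$, and $w^{24}$ layers, each of weight $w^{40}$ and dimension $w^{104}$.
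\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the required number of parts. In case (a) we use one system of Kerdock vectors, with parameters $(29,q)$. In case (b) we use two, with $(m,q)=(3,w^{16})$ and $(7,w^8)$. For $m=29,3,7$ we have $\kappa=4,2,3$, respectively. We index the systems by $j$ and write $F_j$, $E_j$, $f_j$ for their fields and polynomials. In all cases $P\le|E_j|$.

Suppose that $f_j$ vanishes on $A_j\times B_j$ for each $j$, where $A_j,B_j\subset E_j^2$. We claim that
\begin{equation}\label{dens}
\min\Bigl(\prod_j\frac{|\pr A_j|}{|E_j|},\ \prod_j\frac{|\pr B_j|}{|E_j|}\Bigr)\le\frac{C_1}{P}
\end{equation}
with an absolute constant $C_1$. In case (a) this is immediate from Lemma~\ref{bic}. In case (b) apply that lemma to the system with $m=7$. Either one of the two projections has density $O(w^{-48})$, and we are done, or both have density $O(w^{-32})$. In the latter event it remains to note that for $m=3$ one of the projections has density $O(w^{-16})$.

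Let $U=\prod_jE_j^2$. For a sequence $X$ of at most $\rho$ elements of $U$, let $\Lambda_j(X)$ be the $\K$-span of the polynomials $f_j(u_j,\cdot)$, $u\in X$. Let $A_j(X)$ consist of all $v\in E_j^2$ with $f_j(v,\cdot)\in\Lambda_j(X)$, and let $B_j(X)$ be the zero set of $\Lambda_j(X)$ in $E_j^2$. Then $f_j$ vanishes on $A_j(X)\times B_j(X)$. Let $D(X)$ be the smaller of the sets $\prod_j\pr A_j(X)$ and $\prod_j\pr B_j(X)$.

Choose independent uniformly random injections $\gamma_j\colon\{1,\dots,P\}\to E_j$, and put $\gamma=(\gamma_j)_j$ and $h=\lceil\log w\rceil$. By~\eqref{dens}, the probability that $\gamma(k)\in D(X)$ for at least $h$ values of $k$ is at most
$$
\binom Ph\Bigl(\frac{C_1}P\Bigr)^h\le\frac{C_1^h}{h!}.
$$
This tends to zero faster than any power of $1/w$, while there are only $w^{O(1)}$ sequences $X$. So we can fix the injections in such a way that, for every $X$, fewer than $h$ values of $k$ satisfy $\gamma(k)\in D(X)$.

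Let $V=\{1,\dots,P\}\times\prod_jE_j$, with parts given by the first coordinate. For $z\in\prod_jF_j$, assign to the vertex $(k,a)$ the label and the vector
$$
u=\bigl(\gamma_j(k),\,a_j+z_j\gamma_j(k)\bigr)_j\in U,\qquad \bigotimes_jg_{u_j}.
$$
By Lemma~\ref{gauss} this defines layers of the stated weight and dimension, and any two vertices from different parts form an edge for exactly one $z$. If $u,u'$ are the labels of the ends of an edge, then $f_j(u_j,u_j')=0$ for all $j$.

It remains to prove sparseness, which we do by counting stars, as in~\cite{KST}. Fix a layer and $s$ vertices from distinct parts spanning $e$ edges, and identify these vertices with their labels. By convexity, there are at least $s(2e/s)^{\rho+1}$ tuples $(v;v_0,\dots,v_\rho)$ of them in which $v$ is adjacent to every $v_l$. As $v_0,\dots,v_\rho$ are appended one at a time, $\sum_j\dim\Lambda_j$ can increase at most $\rho$ times. So for some $l$, with $X=(v_0,\dots,v_{l-1})$, we have
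$$
v_l\in\prod_jA_j(X),\qquad v\in\prod_jB_j(X).
$$
Given $l$ and all $v_i$ with $i\ne l$, one of $v_l,v$ has fewer than $h$ possible values, and the other has at most $s$. Thus
$$
s(2e/s)^{\rho+1}\le(\rho+1)\,h\,s^{\rho+1},
$$
which gives $e\le h^\eta s^{2-\eta}\le s^{2-\eta}\log w$.
\end{proof}

By an {\em $(N,d,\lambda)$-system} we mean $N$ vectors in $\R^d$ of squared norm $\lambda-1>1$ whose pairwise inner products are $\pm1$. A {\em clique} is a subset in which all inner products of distinct vectors are $+1$. The next lemma uses a covering to turn one system into a larger one.

\begin{lemma}\label{glue}
Let $V$ have $P$ parts of size $M$. Suppose that we are given
\begin{itemize}
\item[(i)] a sparse covering of $V$ by $r$ layers, of weights $\nu_1,\dots,\nu_r$ and total dimension $d_0$;
\item[(ii)] an $(M,d_1,\mu)$-system whose cliques have size at most $\omega$;
\item[(iii)] an $R\times r$ matrix with entries $h_{ij}=\pm1$, where $R\ge2$, such that $\sum_j\nu_jh_{ij}h_{i'j}=-\mu$ for all $i\ne i'$.
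\end{itemize}
Put $N=PMR$. Then there is an $(N,\,d_0+Pd_1,\,\mu+\sum_j\nu_j)$-system whose cliques have size at most $\omega\,(8\log w\log_2N)^{1/\eta}$.
\end{lemma}

\begin{proof}
Denote the vectors of the $j$th layer by $g^j_v$. Take $P$ mutually orthogonal copies of the system in (ii), one for each part, and denote their vectors by $u_v$, $v\in V$. Choose independent uniformly random signs $\varepsilon_{vj}$. For $v\in V$ and $1\le i\le R$ put
$$
x_{v,i}=\bigl(\varepsilon_{v1}h_{i1}\,g^1_v,\ \dots,\ \varepsilon_{vr}h_{ir}\,g^r_v\ \big|\ u_v\bigr)\in\R^{d_0+Pd_1}.
$$
Then
$$
\langle x_{v,i},x_{v',i'}\rangle=
\begin{cases}
\sum_j\nu_j+\mu-1, & \text{if } v=v',\ i=i',\\
-1, & \text{if } v=v',\ i\ne i',\\
\langle u_v,u_{v'}\rangle, & \text{if } v\ne v'\text{ are in one part},\\
\varepsilon_{vj}\varepsilon_{v'j}h_{ij}h_{i'j}\langle g^j_v,g^j_{v'}\rangle, & \text{if } vv'\text{ is an edge of layer } j.
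\end{cases}
$$
So for any choice of the signs we have a system with the stated parameters, and a clique has at most $\omega$ vectors from each part.

Fix $s\ge2$ vectors from distinct parts. In each layer choose a spanning forest of the graph induced on the corresponding $s$ vertices. A component with $t\ge2$ vertices has at most
$$
t^{2-\eta}\log w\le2(t-1)s^{1-\eta}\log w
$$
edges, of which $t-1$ lie in the forest. The induced graphs have $\binom s2$ edges in all, so the forests have at least $s^{1+\eta}/(8\log w)$ edges in all. The products $\varepsilon_{vj}\varepsilon_{v'j}$ along these edges are independent uniform signs. Hence the expected number of cliques of $s$ vectors from distinct parts is at most
$$
N^s\,2^{-s^{1+\eta}/(8\log w)}.
$$
This is less than $1$ when $s$ is the least integer exceeding $(8\log w\log_2N)^{1/\eta}$. So for some choice of the signs no clique meets $s$ parts.
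\end{proof}

We apply Lemma~\ref{glue} twice. The first application produces a system that fits exactly into the parts of the covering in Lemma~\ref{cover}(b).

\begin{lemma}\label{inner}
There is a $(w^{104},O(w^{80}),2^{15}w^{40})$-system whose cliques have size at most $(\log w)^{O(1)}$.
\end{lemma}

\begin{proof}
Put $p=w^{25}$, $M=w^{29}$ and $\mu=(2^{15}-2)w^{15}$. We describe the three ingredients of Lemma~\ref{glue}.

(i) Let $V$ have one part of size $M$ for each point of the affine plane over $\F_p$. Set $q=w$ for two of the $p+1$ parallel classes of lines, and $q=2w$ for the other $p-1$ classes. On each line place a copy of the covering from Lemma~\ref{cover}(a), with the value of $q$ of its class and with each part cut down to $M$ vertices. Within one parallel class, merge corresponding layers of the $p$ lines by putting them in mutually orthogonal spaces. This gives $q$ layers on $V$, of weight $q^{14}$ and dimension $pq^{29}$. They are sparse, because $s^{2-\eta}$ is superadditive. Two points lie on exactly one line, so the layers of all classes form a sparse covering. Its total dimension is $O(p^2w^{30})=O(w^{80})$.

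(ii) Since $M=2^k$ with $k$ even, $\F_2^k$ has a nondegenerate alternating form $[\cdot,\cdot]$. The symmetric matrix $H=((-1)^{[a,a']})$ has unit diagonal and satisfies $H^2=MI$. As $\mu\ge\sqrt M$, the matrix $\mu I-H$ is the Gram matrix of an $(M,M,\mu)$-system. On a clique of size $t$ the form has the matrix $J-I$, where $J$ is the all-ones matrix. Its rank over $\F_2$ is at least $t-1$, so $t\le k+1=O(\log w)$.

(iii) Take the Sylvester Hadamard matrix of order $p$. Assign its constant column to both classes with $q=w$, and its other $p-1$ columns bijectively to the classes with $q=2w$. Give each layer the column of its class. The weighted inner product of two distinct rows is $2w^{15}-(2w)^{15}=-\mu$.

Lemma~\ref{glue} now yields $p^2Mp=w^{104}$ vectors in dimension $O(w^{80})+p^2M=O(w^{80})$, with the required bound on cliques. The third parameter of this system is
$$
\mu+2w^{15}+(p-1)(2w)^{15}=p\,(2w)^{15}=2^{15}w^{40}.\qedhere
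$$
\end{proof}

The sign matrix for the second application comes from the following classical results; see~\cite{Pa} and~\cite[Chapter~26]{Da}.

\medskip\noindent
{\bf Theorem B}
{\it
\begin{itemize}
\item[(i)] (Paley) For every odd prime $p$ there is a Hadamard matrix of order $2(p+1)$.
\item[(ii)] (Vinogradov) There is $c>0$ such that every large odd $k$ has at least $ck^2/\log^3k$ representations as an ordered sum of three primes.
\end{itemize}}

\begin{lemma}\label{signs}
If $r$ is a sufficiently large power of $2$, then there are $R=\lfloor r/(4\log^4r)\rfloor$ vectors in $\{\pm1\}^r$ with all pairwise inner products equal to $-2^{15}$.
\end{lemma}

\begin{proof}
The number $k=r/4+2^{14}-3$ is odd. At most $3k^2/\log^4k$ of its representations as an ordered sum of three positive integers have a summand below $k/\log^4k$. So $k=p_1+p_2+p_3$ with odd primes $p_i\ge k/\log^4 k\ge R$. Take Hadamard matrices of the three orders $2(p_i+1)$, and $2^{15}$ Sylvester matrices of order $r/2^{16}$. These orders are all at least $R$, and their sum is $r+2^{15}$. Keep the first $R$ rows of each matrix and write the matrices side by side. This gives $R$ orthogonal rows. It remains to delete the constant column of each Sylvester matrix.
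\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{glue} to the covering from Lemma~\ref{cover}(b), the system from Lemma~\ref{inner}, and the matrix from Lemma~\ref{signs} with $r=w^{24}$. All layers have weight $w^{40}$, so condition (iii) holds with $\mu=2^{15}w^{40}$, as required. We obtain a system of
$$
N=w^{48}\cdot w^{104}\cdot R\ \ge\ c_0\,\frac{w^{176}}{\log^4w}
$$
vectors in dimension
$$
w^{24}\cdot w^{104}+w^{48}\cdot O(w^{80})\le C_0\,w^{128},
$$
where $c_0,C_0>0$ are absolute constants. Its cliques have size at most $(\log w)^{O(1)}$.

Given a large $n$, let $w$ be the largest power of $4$ with $C_0w^{128}\le n$. Then $w^{128}$ is within a constant factor of $n$, and $176/128=11/8$. So $N\ge n^{11/8}/(C\log^4n)$, and cliques have size at most $(\log n)^C$, for a suitable constant $C$. After normalization the vectors lie on $S^{n-1}$ and have pairwise inner products $\pm\alpha$, where
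$$
\alpha=\frac1{w^{64}+2^{15}w^{40}-1}.
$$
The value $-\alpha$ occurs because the whole set is not a clique. The value $\alpha$ occurs because $\R^n$ contains at most $n+1$ vectors with pairwise negative inner products. Hence we have a two-distance set, and its subsets of smaller diameter are exactly the cliques.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} E. Bannai, E. Bannai, D. Stanton, An upper bound for the cardinality of an $s$-distance subset in real Euclidean space, II, Combinatorica 3 (1983), 147--152.

\bibitem{Bl} A. Blokhuis, Few-distance sets, CWI Tract 7, Amsterdam, 1984.

\bibitem{Bon} A. Bondarenko, On Borsuk's conjecture for two-distance sets, Discrete Comput. Geom. 51 (2014), 509--515; arXiv:1305.2584.

\bibitem{Bor} K. Borsuk, Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are, Fund. Math. 20 (1933), 177--190.

\bibitem{CM} A. Cafure, G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, Finite Fields Appl. 12 (2006), 155--185.

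\bibitem{dC} D. de Caen, Large equiangular sets of lines in Euclidean space, Electron. J. Combin. 7 (2000), R55.

\bibitem{CCKS} A. R. Calderbank, P. J. Cameron, W. M. Kantor, J. J. Seidel, $\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets, Proc. London Math. Soc. (3) 75 (1997), 436--480.

\bibitem{Da} H. Davenport, Multiplicative Number Theory, 3rd ed., Springer, 2000.

\bibitem{FMT} M. Fickus, D. G. Mixon, J. C. Tremain, Steiner equiangular tight frames, Linear Algebra Appl. 436 (2012), 1014--1027.

\bibitem{GS} J.-M. Goethals, J. J. Seidel, Strongly regular graphs derived from combinatorial designs, Canad. J. Math. 22 (1970), 597--614.

\bibitem{Gr} M. Grinsztajn, A 63-dimensional counterexample to Borsuk's conjecture, preprint, 2026, github.com/maaxgrin/borsuk-63-counterexample.

\bibitem{He} J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, Theoret. Comput. Sci. 24 (1983), 239--277.

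\bibitem{HS} J. Heintz, C. P. Schnorr, Testing polynomials which are easy to compute, Proc. 12th ACM Symposium on Theory of Computing (1980), 262--272.

\bibitem{J} T. Jenrich, More two-distance counterexamples to Borsuk's conjecture from strongly regular graphs, arXiv:2005.12025.

\bibitem{JB} T. Jenrich, A. E. Brouwer, A 64-dimensional counterexample to Borsuk's conjecture, Electron. J. Combin. 21 (2014), P4.29.

\bibitem{Ji} Y. Ji, An AI generated counterexample to Borsuk problem in dimension 63, arXiv:2608.12561.

\bibitem{KK} J. Kahn, G. Kalai, A counterexample to Borsuk's conjecture, Bull. Amer. Math. Soc. 29 (1993), 60--62.

\bibitem{Ka} W. M. Kantor, Spreads, translation planes and Kerdock sets. I, SIAM J. Algebraic Discrete Methods 3 (1982), 151--165.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz, Colloq. Math. 3 (1954), 50--57.

\bibitem{Mu} O. R. Musin, Borsuk's conjecture for two-distance sets and its equivalent formulation for graphs, arXiv:2511.03668.

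\bibitem{O} OpenAI, A nine-dimensional counterexample to Borsuk's covering assertion, preprint, September 2026, github.com/openai/math.

\bibitem{Pa} R. E. A. C. Paley, On orthogonal matrices, J. Math. Phys. 12 (1933), 311--320.

\end{thebibliography}

\end{document}
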